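\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \SL {{\rm SL}}
\def \Vol {{\rm Vol}}
\def \tr {{\rm tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Elliptic affine spheres and the monodromy of the Y-vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all of the non-flat Monge--Amp\`ere cones over a thrice-punctured Riemann sphere, which Loftin, Yau and Zaslow proposed as models for collapsing Calabi--Yau threefolds. A non-orthogonal representation in $\SL(3,\RR)$ is the monodromy of such a cone if and only if it comes from a matrix of Cartan type satisfying explicit inequalities, and the cone is then unique. It follows that non-flat cones with monodromy in $\SL(3,\ZZ)$ exist, that they are finite in number, and that no cone has the monodromy of the positive or the negative vertex of mirror symmetry.
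\end{abstract}

\section{Introduction}

Let $f$ be a smooth immersion of a surface in $\RR^3$ whose tangent planes miss the origin. Its {\it polarity map} $\nu$ is defined by $\langle f, \nu \rangle = 1$ and $\langle df, \nu \rangle = 0$. We call $f$ an {\it elliptic affine sphere} if the symmetric form $g = \langle df, d\nu \rangle$ is positive-definite and, in local coordinates,
\begin{equation}
|\det(f, \partial_1 f, \partial_2 f)| = |\det(\nu, \partial_1 \nu, \partial_2 \nu)|. \label{eq_cone}
\end{equation}
In words, polarity preserves the cone measure. Up to a dilation, this says that the affine normal lines meet at the origin, on the convex side of the surface; see Klartag \cite[Proposition 5.8]{K}. Completeness is not assumed. Both sides of (\ref{eq_cone}) equal the area density of $g$, and $\Delta_g f = -2f$. In the coordinates $x = r f$, where $r > 0$, the function $F = r^2/2$ satisfies
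$$ \det \nabla^2 F = 1, \qquad \qquad \nabla^2 F = dr^2 + r^2 g. $$
Thus elliptic affine spheres are the links of conical Monge--Amp\`ere metrics \cite{BC}.

\medskip In the picture of Strominger, Yau and Zaslow \cite{SYZ}, a degenerating Calabi--Yau threefold collapses to an affine three-manifold with a Monge--Amp\`ere metric, singular along a trivalent graph. Loftin, Yau and Zaslow \cite{LYZ} suggested the following conical model for a vertex of the graph. Let $\Sigma$ be the Riemann sphere with three points $z_1, z_2, z_3$ of the equator removed, let $\tilde{\Sigma}$ be its universal cover, and let $\Gamma$ be its fundamental group.

\begin{definition}
A ``Y-vertex'' with monodromy $\rho: \Gamma \rightarrow \SL(3,\RR)$ is a $\rho$-equivariant elliptic affine sphere $f: \tilde{\Sigma} \rightarrow \RR^3$ whose metric $g$ is in the conformal class of $\Sigma$. It is ``flat'' if the metric $dr^2 + r^2 g$ is flat. \label{def_Y}
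\end{definition}

A Y-vertex gives a Monge--Amp\`ere metric on the complement of three rays in $\RR^3$, and a Ricci-flat K\"ahler metric on the tangent bundle of this complement. If the monodromy lies in $\SL(3,\ZZ)$, then the latter metric descends to a special Lagrangian torus fibration.

\medskip Non-flat Y-vertices were constructed in \cite{LYZ} and its erratum by solving the Tzitz\'eica equation on $\Sigma$. That method does not give the monodromy, and two questions were left open; see also Dunajski and Plansangkate \cite{DP}. Can the monodromy be integral? Can it be that of the {\it positive} or the {\it negative} vertex of Gross \cite{Gross}, for which the loop around each of the three rays acts by a non-trivial unipotent matrix? The erratum contains a second ansatz, based on hyperbolic affine spheres, whose metrics are not cones. For that ansatz, integral examples were found by Heller, Ouyang and Pedit \cite{HOP}. We are not aware of an answer to either question for cones. We answer both, by finding all possible monodromies.

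\begin{definition}
A real $3 \times 3$ matrix $A$ is ``admissible'' if for some $\lambda > 0$,
\begin{enumerate}
\item $A_{ii} = 1 + \lambda$ for all $i$.
\item $A_{ij} \leq 0$ and $A_{ij} A_{ji} \geq (1 - \lambda)^2$ for all $i \neq j$.
\item $A$ is invertible, and all entries of $A^{-1}$ are positive.
\end{enumerate}
\end{definition}

Write $\alpha_1, \alpha_2, \alpha_3$ for the columns of $A$, and consider the linear maps
\begin{equation}
R_i x = x - x_i \alpha_i, \qquad \qquad R_i^{-1} x = x - \lambda^{-1} x_i \alpha_i. \label{eq_R}
\end{equation}
The map $R_i$ fixes the plane $\{ x_i = 0 \}$ and has determinant $-\lambda$. The punctures cut the equator into three arcs, and we let $I_k$ be the arc opposite to $z_k$. Denote by $\gamma_{ij} \in \Gamma$ the loop that leaves the upper hemisphere through $I_i$ and returns through $I_j$. It encircles $z_k$, where $\{ i,j,k \} = \{1,2,3\}$. These loops generate $\Gamma$, subject to $\gamma_{ij} \gamma_{ji} = 1$ and $\gamma_{ij} \gamma_{jk} = \gamma_{ik}$. Hence we may define a representation by
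$$ \rho_A(\gamma_{ij}) = R_i R_j^{-1}. $$
We call a representation {\it orthogonal} if it preserves some scalar product.

\begin{theorem}
A representation $\rho: \Gamma \rightarrow \SL(3,\RR)$ is the monodromy of a non-flat Y-vertex if and only if it is not orthogonal and it is conjugate to $\rho_A$ for an admissible matrix $A$. The Y-vertex is determined by $\rho$ up to sign. The cone angle $\theta_k$ of its metric at $z_k$ belongs to $(0, \pi]$ and satisfies
\begin{equation}
A_{ij} A_{ji} = 1 + \lambda^2 + 2 \lambda \cos \theta_k. \label{eq_angle}
\end{equation}
\label{thm_main}
\end{theorem}

\begin{corollary} The following hold:
\begin{enumerate}
\item[(i)] There exist non-flat Y-vertices with monodromy in $\SL(3,\ZZ)$, and up to linear maps there are only finitely many. Seven inequivalent ones are given by
$$ A = \left( \begin{array}{rrr} 2 & -N & 0 \\ 0 & 2 & -1 \\ -1 & 0 & 2 \end{array} \right) \qquad \qquad (N = 1, \ldots, 7). $$
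\item[(ii)] No Y-vertex has the monodromy of the positive or the negative vertex.
\end{enumerate} \label{cor_main}
\end{corollary}

Part (ii) is a statement about cones. It does not exclude other Monge--Amp\`ere metrics near these vertices; for non-conical constructions see \cite{AHJMM, HJMM}.

\medskip Our existence proof takes its idea from Klartag's construction of affine hemispheres \cite{K}. We regard (\ref{eq_cone}) as an optimal transportation problem between a convex surface and its polar, and we solve it by optimizing volumes. The monodromy is thus prescribed in advance. Variants of this method were applied to pairs of convex cones by Collins, Tong and Yau \cite{CTY} and by Collins, Firester and Tong \cite{CFT1, CFT2}, whose functional, the volume product, is the one we use. When $\lambda = 1$ the maps $R_i$ are linear reflections as in Vinberg \cite{Vin}, and one could instead reflect the solution of \cite{CFT1}. For general $\lambda$ there is no such symmetry, and we transport between two singular affine manifolds, as is done for boundaries of polytopes in \cite{HJMM}. The new point is a cost function whose Dirichlet domains are convex because $A_{ij} A_{ji} \geq (1-\lambda)^2$. The uniqueness proof adapts the harmonic map argument of Donaldson \cite{Don} and Corlette \cite{Cor}, and the proof of necessity uses a functional of the kind studied by Troyanov \cite{Tro}. Several questions remain:

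\begin{enumerate}
\item Can the area of $g$ be expressed in terms of $A$ by a closed formula?
\item Which of the integral Y-vertices occur as tangent cones in limits of compact Calabi--Yau threefolds?
\item A non-flat cone with unipotent monodromy around each singular ray has at least six such rays; see Remark \ref{rem_six}. Is there an integral example with exactly six?
\end{enumerate}

Throughout, $e_1, e_2, e_3$ is the standard basis of $\RR^3$, and $\partial u(x)$ is the set of subgradients at $x$ of a function $u$ that is convex near $x$. Homogeneous means positively homogeneous of degree one. The letters $C_0, C_1, \ldots$ stand for positive constants, whose values may change from one proof to the next.

\section{A variational problem}
\label{sec_var}

In this section and the next one we fix an admissible matrix $A$. For $y \in \RR^3$ abbreviate $\eta_i = \eta_i(y) = \langle \alpha_i, y \rangle$, and consider the simplicial cones
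$$ C = \{ x \, ; \, x_1, x_2, x_3 \geq 0 \}, \qquad \qquad D = \{ y \, ; \, \eta_1, \eta_2, \eta_3 \geq 0 \}. $$
Since the entries of $A^{-1}$ are positive, so are the coordinates of any non-zero $y \in D$.

\medskip Let $X$ be obtained by gluing two copies $C_+, C_-$ of $C$ along their boundaries. We call these copies {\it sheets}. Their common boundary consists of three closed {\it edges} and three relatively-open {\it faces}, the $i$-th face lying in $\{ x_i = 0 \}$. Write $X_0$ for the complement of the edges. Define $X^* = D_+ \cup D_-$ and $X_0^*$ in the same way. For $\eps = \pm 1$ and $i = 1,2,3$, the {\it charts} $(\eps, i)$ of $X$ and of $X^*$ are
$$ x \mapsto \left\{ \begin{array}{ll} x & x \in C_{\eps} \\ R_i^{\eps} x & x \in C_{-\eps} \end{array} \right. \qquad \qquad
y \mapsto \left\{ \begin{array}{ll} y & y \in D_{\eps} \\ (R_i^{-\eps})^T y & y \in D_{-\eps}. \end{array} \right. $$
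Each of them maps the union of the two open sheets and the $i$-th face homeomorphically onto an open cone. The transition maps are linear, so it makes sense to speak of locally convex functions on $X_0$ and $X_0^*$. We measure volume by $dx$ on $C_+$, by $\lambda \, dx$ on $C_-$, by $dy$ on $D_+$ and by $\lambda^{-1} dy$ on $D_-$. In the charts $(+,i)$ this is the Lebesgue measure.

\medskip Define the {\it cost} $c: X \times X^* \rightarrow \RR$ as the largest of the three scalar products computed in the charts $(\eps, 1), (\eps, 2), (\eps, 3)$. Explicitly, for $y \in D_{\eps}$,
\begin{equation}
c(x,y) = \left\{ \begin{array}{ll} \langle x, y \rangle & x \in C_{\eps} \\ \max_i \langle R_i^{\eps} x, y \rangle & x \in C_{-\eps}. \end{array} \right. \label{eq_cost}
\end{equation}
By (\ref{eq_R}), the second line equals $\langle x, y \rangle - \min_i x_i \eta_i$ when $\eps = 1$, and $\langle x, y \rangle - \lambda^{-1} \min_i x_i \eta_i$ when $\eps = -1$. The minimum vanishes if $x \in \partial C$ or $y \in \partial D$. Hence $c$ is well-defined and continuous.

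\medskip We will use two symmetries. Exchanging the signs of the sheets amounts to replacing $A$ by $A/\lambda$. Exchanging $X$ and $X^*$ amounts, in the coordinates $\eta$, to replacing $A$ by $A^T / \lambda$. Both matrices are admissible, with parameter $1/\lambda$.

\begin{lemma}
We have $1/3 < \lambda < 3$, and $\langle x, y \rangle / 3 \leq c(x,y) \leq \langle x, y \rangle$ on $X \times X^*$. \label{lem_pos}
\end{lemma}

\begin{proof} For $0 \neq y \in D$, the arithmetic-geometric means inequality gives
$$ 0 < \sum_i \frac{\eta_i}{y_i} = \sum_{i,j} A_{ji} \frac{y_j}{y_i} \leq 3 (1 + \lambda) - 6 |1 - \lambda| \leq 6. $$
This implies the bounds for $\lambda$. If $x \in C$ and $\delta = \min_i x_i \eta_i > 0$, then
$$ 6 \geq \delta \sum_i \frac{1}{x_i y_i} \geq \frac{9 \delta}{\langle x, y \rangle}. $$
The bounds for $c$ follow when $y \in D_+$, and by symmetry also when $y \in D_-$.
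\end{proof}

For $y \in X_0^* \cap D_{\eps}$ let $C^i \subseteq C$ be the set where $x_i \eta_i = \min_j x_j \eta_j$. The {\it Dirichlet domain} of $y$ is
$$ P_y = C \cup \bigcup_{i=1}^3 R_i^{\eps} (C^i) \subseteq \RR^3. $$
A point of $R_i^{\eps} (C)$ has a non-positive $i$-th coordinate, and its other coordinates are non-negative. There is therefore a continuous surjection $\pi_y: P_y \rightarrow X$ which maps $C$ identically onto $C_{\eps}$ and maps $R_i^{\eps}(C^i)$ into $C_{-\eps}$ by $R_i^{-\eps}$. According to (\ref{eq_cost}),
\begin{equation}
c(\pi_y(x), y) = \langle x, y \rangle \qquad \qquad (x \in P_y). \label{eq_dir}
\end{equation}
Symmetrically, for $x \in X_0 \cap C_{\eps}$ we have a domain $P_x^* \subseteq D \cup \bigcup_i (R_i^{-\eps})^T D$ and a surjection $\pi_x: P_x^* \rightarrow X^*$ with $c(x, \pi_x(\xi)) = \langle x, \xi \rangle$.

\begin{lemma}
The Dirichlet domains are convex. More precisely, for $y \in X_0^* \cap D_+$,
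\begin{equation}
P_y = \left\{ x \in \RR^3 \, ; \, \lambda \eta_j x_j + ( |A_{ji}| \eta_j + \eta_i ) x_i \geq 0 \ \text{ for all } i \neq j \right\}. \label{eq_P}
\end{equation}
If $y$ lies on the $i$-th face then $P_y = C \cup R_i (C)$. \label{lem_convex}
\end{lemma}

\begin{proof} Suppose first that all of the $\eta_i$ are positive, and set $b_{ji} = (|A_{ji}| + \eta_i / \eta_j) / \lambda$. The $i$-th coordinate of $R_i^{-1} x$ is $-x_i / \lambda$, and its $j$-th coordinate is $x_j + |A_{ji}| x_i / \lambda$. Hence
$$ R_i(C^i) = \{ x \, ; \, x_i \leq 0, \ \ x_j + b_{ji} x_i \geq 0 \ \text{ for } j \neq i \}. $$
This shows that $P_y$ contains the right-hand side of (\ref{eq_P}). For the reverse inclusion we only need to check that $x_i + b_{ij} x_j \geq 0$ on $R_i(C^i)$. By Cauchy--Schwarz and admissibility,
$$ b_{ij} b_{ji} \geq \lambda^{-2} \left( 1 + \sqrt{A_{ij} A_{ji}} \right)^2 \geq 1. $$
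Therefore $b_{ij} x_j \geq -b_{ij} b_{ji} x_i \geq -x_i$, as required.

\medskip Suppose next that $y$ lies on the $i$-th face. Then $C^i = C$, while for $j \neq i$ the set $C^j$ is fixed by $R_j$. Thus $P_y = C \cup R_i(C)$. This is the set where $x_j \geq 0$ and $\lambda x_j + |A_{ji}| x_i \geq 0$ for both $j \neq i$, in agreement with (\ref{eq_P}).
\end{proof}

A {\it gauge} on $X$ or on $X^*$ is a continuous, homogeneous function that is positive away from the origin. Write $\Vol(u)$ for the volume of $\{ u \leq 1 \}$. The {\it cone measure} of a Borel set $E \subseteq \{ u = 1 \}$ is the volume of $\{ t x \, ; \, x \in E, \, 0 \leq t \leq 1 \}$. The {\it polar} of a gauge $u$ on $X$ is
$$ u^{\circ}(y) = \max_{x \neq 0} \frac{c(x,y)}{u(x)} \qquad \qquad (y \in X^*). $$
It is a gauge by Lemma \ref{lem_pos}, and it is convex on each sheet. Polars of gauges on $X^*$ are defined likewise. As usual, $u^{\circ \circ} \leq u$ and $u^{\circ \circ \circ} = u^{\circ}$. When $u$ and $v$ are polar to one another, we say that $x \in X$ and $y \in X^*$ are {\it in contact} if
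$$ u(x) = v(y) = c(x,y) = 1. $$

\begin{theorem}
There exist gauges $u$ on $X$ and $v$ on $X^*$, polar to one another, with the following property. If $v(y) = 1$, and $y$ is interior to a sheet and is a point of differentiability of $v$, then $y$ is in contact with a single point $T(y)$, and $\pi_y^{-1}(T(y)) = \{ \nabla v(y) \}$. The map $T$ pushes forward the cone measure of $\{ v = 1 \}$ to that of $\{ u = 1 \}$. \label{thm_var}
\end{theorem}

\begin{proof} We maximize $J(u) = \Vol(u) \Vol(u^{\circ})$ over all gauges on $X$. The functional $J$ is invariant under scaling, it is continuous under uniform convergence on the unit vectors, and $J(u^{\circ \circ}) \geq J(u)$ with equality only if $u^{\circ \circ} = u$. If $v$ is a gauge whose minimum on the unit vectors is one, then Lemma \ref{lem_pos} gives $|x| / C_0 \leq v^{\circ}(x) \leq |x|$, and $v^{\circ}$ is $C_0$-Lipschitz on each sheet, where $C_0$ depends only on $A$. By the Arzel\`a--Ascoli theorem there is a maximizer $u$, and $u = u^{\circ \circ}$. Set $v = u^{\circ}$, and scale $u$ so that $\Vol(u) = \Vol(v)$.

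\medskip Let $y$ be as in the statement, let $x$ be in contact with $y$, and let $\hat{x} \in \pi_y^{-1}(x)$. For $y'$ in the sheet of $y$ we have $v(y') \geq c(x,y') \geq \langle \hat{x}, y' \rangle$, with equality at $y$. Hence $\hat{x} = \nabla v(y)$, and the first assertion follows. It applies to almost every $y$.

\medskip Let $b$ be a continuous function on $X \setminus \{ 0 \}$ that is constant on rays, and set $u_t = u e^{tb}$. The function $t \mapsto \log u_t^{\circ}(y)$ is Lipschitz, uniformly in $y$. When the maximizing ray in the definition of $u^{\circ}(y)$ is unique, its derivative at zero is $-b(T(y))$. Moreover,
$$ \Vol(u_t) = \int_{\{ u \leq 1 \}} e^{-3tb}, \qquad \qquad \Vol(u_t^{\circ}) = \int_{\{ v \leq 1 \}} ( v / u_t^{\circ} )^3. $$
We differentiate $J(u_t)$ at its maximum $t = 0$, by bounded convergence. Since $\Vol(u) = \Vol(v)$, the integrals of $b$ and of $b \circ T$ with respect to the two cone measures are equal.
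\end{proof}

The gauge $v$ maximizes the corresponding functional on $X^*$. Hence the conclusion of Theorem \ref{thm_var} also holds with the roles of $u$ and $v$ exchanged.

\section{The polar pair of affine spheres}

Let $u$ and $v$ be the gauges just constructed, and denote $M = \{ x \in X_0 \, ; \, u(x) = 1 \}$. In this section we show that $M$ is a Y-vertex. The convexity of the Dirichlet domains enters through the next lemma, which compares contact with ordinary tangency.

\begin{lemma}
The function $u$ is locally convex on $X_0$. Let $x \in M \cap C_{\eps}$, and compute $\partial u(x)$ in a chart $(\eps, i)$ containing $x$. Then:
\begin{enumerate}
\item[(i)] If $y$ is in contact with $x$, then $\pi_x^{-1}(y) \subseteq \partial u(x)$.
\item[(ii)] $\partial u(x) \subseteq P_x^*$.
\item[(iii)] If $\xi \in \partial u(x)$ and $y = \pi_x(\xi)$ is interior to a sheet, then $y$ is in contact with $x$.
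\end{enumerate} \label{lem_contact}
\end{lemma}

\begin{proof} Let $y$ be in contact with $x$ and let $\xi \in \pi_x^{-1}(y)$. Then $\xi$ is the coordinate vector of $y$ for a pair of charts $(\eps, j)$, extended to the closed sheets, whose domain in $X$ contains $x$. This is clear if $x$ is interior to $C_{\eps}$, and it follows from the last assertion of Lemma \ref{lem_convex} if $x$ is on a face. By the definition of $c$, for $x'$ near $x$ we have $u(x') \geq c(x', y) \geq \langle x', \xi \rangle$ in that chart, with equality at $x$. Every point of $M$ is in contact with some $y$, since $u = v^{\circ}$. Thus the continuous function $u$ has a local linear support at each point of $X_0$, so it is locally convex. We have also proven (i).

\medskip If $x' \in M$ is interior to a sheet and $u$ is differentiable at $x'$, then $\nabla u(x') \in P_{x'}^*$ by (i). The set $\partial u(x)$ is the convex hull of the limits of such gradients as $x' \rightarrow x$. The inequalities (\ref{eq_P}) depend continuously on the base point. Hence the limits taken within $C_{\eps}$ belong to $P_x^*$. If $x$ is on the $i$-th face, then the limits taken within $C_{-\eps}$ belong to $D \cup (R_i^{\eps})^T D$ in the chart $(-\eps, i)$, and in the chart $(\eps, i)$ this set is again $P_x^*$. Since $P_x^*$ is convex, (ii) follows.

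\medskip As for (iii), note that $c(x,y) = \langle x, \xi \rangle = u(x) = 1$, so $v(y) \geq 1$. As above, $x$ and $\xi$ are the coordinates of $x$ and $y$ in a pair of charts $(\eps, j)$ which attains the maximum in the definition of $c$. Pass to the charts $(\eps', j)$, where $y \in D_{\eps'}$. There the point $x$ is represented by some $\hat{x} \in P_y$, the vector $y$ is a subgradient of $u$ at $\hat{x}$, and near $\hat{x}$ the map $\pi_y$ is the inverse of the chart. By (\ref{eq_P}), the edges of $C$ lie on $\partial P_y$. Hence $u \circ \pi_y$ is locally convex in the interior of $P_y$. It is continuous and $P_y$ is convex, so it is convex on all of $P_y$. Consequently, by (\ref{eq_dir}),
$$ u(\pi_y(x')) \geq \langle x', y \rangle = c(\pi_y(x'), y) \qquad \qquad (x' \in P_y). $$
Since $\pi_y$ is onto, $v(y) \leq 1$.
\end{proof}

We will use the following regularity theorem, due to Alexandrov and Caffarelli \cite{Caf}; see also \cite{Fig}. In a planar domain, a convex solution of $\det \nabla^2 w = h$ in the sense of Alexandrov, with $h$ positive and locally H\"older, is strictly convex and locally of class $C^{2,\alpha}$.

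\begin{proposition}
The gauges $u$ and $v$ are smooth on $X_0$ and on $X_0^*$. In the charts $(+,i)$, the surface $M$ is an elliptic affine sphere with polarity map $\nabla u$, and similarly for $\{ v = 1 \} \cap X_0^*$. \label{prop_smooth}
\end{proposition}

\begin{proof} Let $E$ be a Borel subset of $M \cap C_+$ contained in a small convex cone inside a chart $(+,i)$. We claim that the cones from the origin over $E$ and over $\partial u(E)$ have equal volumes.

\medskip Let $y$ be as in Theorem \ref{thm_var}, with $x = T(y) \in E$. Then $\pi_x^{-1}(y)$ is a single point $\xi(y)$. Indeed, if $y \in D_+$ then $\xi(y) = y$. If $y \in D_-$, then $\xi(y) = (R_j^{-1})^T y$ where $j$ minimizes $x_j \eta_j$. This index is unique, because $\pi_y^{-1}(x)$ is a single point, and $R_j^{-1} x = R_k^{-1} x$ with $j \neq k$ would put $x$ on an edge. The map $y \mapsto \xi(y)$ is thus made of four linear, volume-preserving pieces with disjoint images. Its image is contained in $\partial u(E)$ by Lemma \ref{lem_contact}(i). By parts (ii) and (iii) of that lemma, the rest of $\partial u(E)$ lies in the images, under four linear maps, of $\partial D$ and of the non-differentiability set of $v$. These are cones of volume zero. The claim now follows from Theorem \ref{thm_var}. By symmetry it holds for $E \subseteq M \cap C_-$ too.

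\medskip After a volume-preserving linear change of coordinates, write locally $w(s) = u(s,1)$ for $s \in \RR^2$, and identify $E$ with its radial projection to this plane. The cone over $E$ has volume $\frac13 \int_E w^{-3} ds$. The subgradients of $u$ at $(s,1)$ are the vectors $(\zeta, -w^*(\zeta))$ with $\zeta \in \partial w(s)$, where $w^*$ is the Legendre transform. Hence the cone over $\partial u(E)$ has volume
$$ \frac13 \int_{\partial w(E)} \left[ \langle \zeta, \nabla w^*(\zeta) \rangle - w^*(\zeta) \right] d \zeta = \frac13 \int_E w \, d \mu_w, $$
where $\mu_w$ is the Monge--Amp\`ere measure of $w$. Therefore $\det \nabla^2 w = w^{-4}$ in the sense of Alexandrov, which is the equation studied in \cite{K}. By the theorem quoted above and by Schauder estimates, $w$ is smooth with a positive-definite Hessian. The equality of the two volumes is now (\ref{eq_cone}). The same argument applies to $v$.
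\end{proof}

\begin{proposition}
With respect to the metric $g$, each of the three ends of $M$ is conformal to a punctured disc. \label{prop_ends}
\end{proposition}

\begin{proof} We treat the end at the point $p = e_3 / u(e_3)$. Let us first show that $\nabla u$ has a limit there. If $y \in X_0^*$ is in contact with $p$, then $\nabla v(y) \in \pi_y^{-1}(p)$ by Lemma \ref{lem_contact}(i) applied to $v$. This leaves finitely many values for $\nabla v(y)$, and $\nabla v$ is locally injective on $\{ v = 1 \}$. Hence only countably many points of $X^*$ are in contact with $p$. On the other hand, each $x \in M$ is in contact with exactly one point, namely $\pi_x(\nabla u(x))$, and contact is a closed relation. It follows that the set of limit points of $\nabla u(x)$, as $x \rightarrow p$ in $M \cap C_{\pm}$, is countable. This set is compact and connected, so it is a single point $q_{\pm}$.

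\medskip Smoothness across the first two faces gives $q_- = R_1^T q_+ = R_2^T q_+$. Since $R_i^T y = y - \eta_i(y) e_i$, we find that $q_+ = q_- =: q$ and $\eta_1(q) = \eta_2(q) = 0$. Also $\langle p, q \rangle = 1$, and so $\eta_3(q) > 0$. Set
$$ h(x) = 1 - \langle x, q \rangle \qquad \qquad (x \in X, \ u(x) = 1). $$
On each sheet, $u - \langle \cdot, q \rangle$ is convex and non-negative. By Proposition \ref{prop_smooth} it cannot vanish on a two-dimensional cone. Thus $h \geq 0$, and $h$ vanishes only at $p$. The vector $q$ is fixed by $R_1^T$ and $R_2^T$, so $h$ is smooth on $M$ near $p$, where $\Delta_g h = 2 (1 - h) \leq 2$. For small $t > 0$,
\begin{equation}
{\rm Area}_g \{ h < t \} \leq C_0 t. \label{eq_area}
\end{equation}
Indeed, on a planar cross-section of either sheet, the Hessian determinant of $u - \langle \cdot, q \rangle$ is bounded from below, and the area form of $g$ is comparable to the Lebesgue measure. A convex function with $\det \nabla^2 \geq 1$ oscillates on a planar convex set by at least a universal constant times the area of the set, as is seen by comparison with a quadratic function on the John ellipse. This gives (\ref{eq_area}).

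\medskip In order to integrate by parts near $p$ we need a cutoff function. For $x \in M$ near $p$ let $\sigma(x) = \eta_1(y) + \eta_2(y)$, where $y$ is in contact with $x$. The function $\sigma$ is continuous and tends to zero at $p$. It is positive, since otherwise $\nu = \nabla u(x)$ would be proportional to $q$, and then equal to $q$, giving $h(x) = 0$. On the sheet $C_{\eps}$, the point $y$ is one of the vectors $\nu$, $(R_1^{\eps})^T \nu$ and $(R_2^{\eps})^T \nu$. Thus $\sigma$ is locally Lipschitz, and it is given piecewise by $\ell(\nu)$, where $\ell$ is a linear functional with $\ell(q) = 0$. The definition of $g$ implies that $d \nu (\nabla h) = (1 - h) \nu - q$. Hence, almost everywhere,
$$ g(\nabla h, \nabla \sigma) = (1 - h) \sigma. $$
Let $\chi_r = \min \{ 1, (\sigma / r - 1)_+ \}$. This function vanishes near $p$, and on $\{ h < t \}$ we have $|g(\nabla h, \nabla \chi_r)| \leq 2 \cdot 1_{\{ \sigma \leq 2r \}}$. Consequently
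$$ \int_{\{ h < t \}} \chi_r |\nabla h|^2 = \int (t - h)_+ \left[ \chi_r \Delta_g h + g(\nabla h, \nabla \chi_r) \right] \leq 4 C_0 t^2. $$
Let $r \rightarrow 0$, to obtain $\int_{\{ h < t \}} |\nabla h|^2 \leq 4 C_0 t^2$. The Dirichlet integral of $\log h$ over $\{ t/2 < h < t \}$ is thus bounded independently of $t$. By truncating $\log h$ between two distant levels and normalizing, we get functions of arbitrarily small Dirichlet integral that equal one near $p$ and vanish outside a fixed neighborhood of $p$. An annular end of finite modulus does not carry such functions.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm_main}]
Develop $M$ into $\RR^3$ by using the charts, starting from $C_+$. After crossing the $i$-th face, the sheet $C_-$ is placed by $R_i$. After returning through the $j$-th face, the sheet $C_+$ is placed by $R_i R_j^{-1}$. By Proposition \ref{prop_smooth} we obtain an elliptic affine sphere with monodromy $\rho_A$. By Proposition \ref{prop_ends}, the surface $M$ is conformal to $\Sigma$. An orientation-preserving homeomorphism of $\Sigma$ that fixes each puncture is isotopic to the identity, so the conformal identification may be chosen to respect the loops $\gamma_{ij}$. Thus $M$ is a Y-vertex. A flat Y-vertex has a constant Hessian $\nabla^2 F$, which is preserved by its monodromy (see the next section). Hence $M$ is non-flat when $\rho_A$ is not orthogonal.
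\end{proof}

\section{The Tzitz\'eica equation}

We recall the structure equations of an elliptic affine sphere; see \cite{Lof, LYZ}. Complete $f$ to a frame $\mathcal{F}$ of $\RR^3$ by two $g$-orthonormal tangent vectors. Then
\begin{equation}
\mathcal{F}^{-1} d \mathcal{F} = \Omega + \Phi. \label{eq_frame}
\end{equation}
Here $\Omega$ is skew-symmetric, and its entries are the orthonormal coframe and the Levi-Civita form of $g$. The matrix $\Phi$ is symmetric, its row and column corresponding to $f$ vanish, and its tangential block is the cubic form ${\rm Re} \, U$, where $U$ is a holomorphic cubic differential. The integrability condition of (\ref{eq_frame}) is that the Gauss curvature of $g$ equals $1 + 2 |U|_g^2$. For $g = e^{2 \vphi} |dz|^2$ this is the Tzitz\'eica equation
\begin{equation}
-\Delta \vphi = m, \qquad \text{where} \quad m = e^{2 \vphi} + 2 |U|^2 e^{-4 \vphi}. \label{eq_tz}
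\end{equation}
Conversely, any solution $(g,U)$ on $\Sigma$ integrates to a Y-vertex. The scalar product $H = \nabla^2 F$ is the one in which $\mathcal{F}$ is orthonormal, and in this frame $dH = -2 \Phi$. Hence flatness is equivalent to $U \equiv 0$, and also to $H$ being constant.

\medskip Definition \ref{def_Y} imposes no asymptotic conditions at the punctures. It turns out that they hold automatically.

\begin{lemma}
Let $(\vphi, U)$ solve (\ref{eq_tz}) in $\{ 0 < |z| \leq 1 \}$, with $U \not \equiv 0$. Then $m$ is integrable, and there exists $\beta > -1$ such that:
\begin{enumerate}
\item[(i)] $\vphi - \beta \log |z|$ is the logarithmic potential of $m$ plus a function harmonic in the disc.
\item[(ii)] $U$ is meromorphic at zero, and its order there is at least $2 \beta - 1$.
\item[(iii)] The monodromy around zero has eigenvalues $1, e^{i \theta}, e^{-i \theta}$, where $\theta = 2 \pi (1 + \beta)$.
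\end{enumerate}
We refer to $\theta$ as the cone angle. \label{lem_local}
\end{lemma}

\begin{proof} Write $\psi(t)$ and $L(t)$ for the averages of $\vphi$ and of $\log |U|$ over the circle $|z| = e^{-t}$. The function $\psi$ is concave, and by Jensen's inequality,
\begin{equation}
-\psi'' \geq e^{-2t + 2 \psi} + e^{-2t + 2 L - 4 \psi}. \label{eq_ode}
\end{equation}
Since $L$ is convex, $2L - 2t \geq -C_0 (1 + t)$. Thus $k = -4 \psi - C_0(1 + t)$ satisfies $k'' \geq 4 e^k$ on $[0, \infty)$. If $k'$ were positive somewhere, then $k$ would blow up in finite time. Hence $\psi'$ is bounded from below, and it decreases to a finite limit $-\beta$. This says that $\int m < \infty$. Both terms on the right of (\ref{eq_ode}) are then integrable, and $\psi(t) \geq \psi(0) - \beta t$, so $\beta > -1$.

\medskip Subtract from $\vphi$ the potential of $m$, which is bounded from below and whose circular averages are $o(t)$. The difference $\vphi_0$ is harmonic in the punctured disc, and $e^{2 \vphi_0}$ is integrable. By the mean-value inequality $\vphi_0 \leq C_1 - \log |z|$, and (i) follows from B\^ocher's theorem. Next, the subharmonic function $|U|^{2/3} \leq m$ is integrable, so the mean-value inequality shows that $U$ is meromorphic. If its order is $j$, then $L(t) = -jt + O(1)$. The integrability of the last term in (\ref{eq_ode}) forces $4 \beta - 2 - 2j \leq 0$, which is (ii).

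\medskip Finally, restrict (\ref{eq_frame}) to the circle $|z| = r$, using the radial and angular unit vectors. The Levi-Civita part generates rotations about the first axis, by the total angle $2 \pi (1 - \psi'(t))$, which tends to $\theta$. The remaining entries are at most $C_2 \sqrt{m} \, |dz|$. Since $m$ is integrable, the quantity
$$ \left( \int_{|z| = r} \sqrt{m} \, |dz| \right)^2 \leq 2 \pi r \int_{|z| = r} m \, |dz| $$
tends to zero along some sequence $r \rightarrow 0$. By Gronwall's inequality, the holonomy matrices of these circles converge to a rotation by the angle $\theta$. All of them are conjugate to the monodromy, and (iii) follows.
\end{proof}

\begin{corollary}
For a non-flat Y-vertex, $U$ has double poles at $z_1, z_2, z_3$ and no zeros, and all three cone angles belong to $(0, \pi]$. \label{cor_angles}
\end{corollary}

\begin{proof} The orders of a meromorphic cubic differential on the sphere add up to $-6$. By Lemma \ref{lem_local}, the order at each puncture is greater than $-3$. Hence each equals $-2$, there are no zeros, and $2 \beta - 1 \leq -2$.
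\end{proof}

\begin{proposition}
The monodromy of a non-flat Y-vertex is irreducible and it is not orthogonal. Two non-flat Y-vertices with the same monodromy are equal up to sign. \label{prop_unique}
\end{proposition}

\begin{proof} View $H$ as an equivariant map from $\tilde{\Sigma}$ to the symmetric space of positive-definite matrices of determinant one. The harmonic map equation for $H$ is
$$ d (*\Phi) + \Omega \wedge *\Phi + *\Phi \wedge \Omega = 0. $$
It holds because it is the symmetric part of the integrability condition for the pair $(g, iU)$, which also solves (\ref{eq_tz}). The energy of $H$ over $\Sigma$ is finite by Lemma \ref{lem_local}. We will use the fact that a smooth subharmonic function on $\Sigma$ with a finite Dirichlet integral is constant. To see this, test its Laplacian against logarithmic cutoffs. The function is then harmonic, and its singularities are removable.

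\medskip Suppose that a line $\RR \ell$ is invariant under $\rho$. By Lemma \ref{lem_local}(iii) the generators act on it by $\pm 1$, so $\log H(\ell, \ell)$ descends to $\Sigma$. As a function of the matrix $H$ it is Lipschitz and geodesically convex. It is therefore subharmonic on $\Sigma$ with a finite Dirichlet integral, and hence constant. Consequently ${\rm Re} \, U(\ell', \ell', \cdot) = 0$, where $\ell'$ is the tangential component of $\ell$. Since $U$ has no zeros, $\ell' = 0$. Thus $f$ takes values in a line, which is absurd. An invariant plane is excluded in the same way, by using $H^{-1}$ and $\nu$.

\medskip Now let $H'$ be any $\rho$-equivariant harmonic map of finite energy. The function $\log \tr(H^{-1} H')$ is Lipschitz and geodesically convex in the pair $(H, H')$, so it too is constant on $\Sigma$. Choose a basis in which $H = {\rm Id}$ at a given point, and write $H' = B^2$ there, with $B$ positive-definite. Along the geodesic $(e^{tS}, B e^{t S'} B)$ the second derivative of $\tr(H^{-1} H')$ at $t=0$ is $|BS - S'B|^2$. Since the Laplacian of this trace vanishes, $BS = S'B$ for the derivatives of $(H,H')$ in any direction. In other words, $H^{-1} dH = (H')^{-1} dH'$. Hence $H' H^{-1}$ is a constant matrix. It has positive eigenvalues and determinant one, and it commutes with the dual of $\rho$. By irreducibility $H' = H$.

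\medskip An invariant scalar product would give a constant $H'$, so there is none. Finally, $f$ spans the common kernel of the derivatives of $H$, and $H(f,f) = 1$. Thus $H$ determines $f$ up to sign.
\end{proof}

\section{Deformation to a spherical metric}

It remains to show that every non-flat Y-vertex has a monodromy of the form $\rho_A$. We do so by connecting it to a flat Y-vertex. Write $\mathcal{R}$ for the set of representations conjugate to $\rho_A$ for some admissible $A$. A direct computation from (\ref{eq_R}) gives
\begin{equation}
\tr(R_i R_j^{-1}) = 1 + (A_{ij} A_{ji} - 1 - \lambda^2) / \lambda. \label{eq_trace}
\end{equation}
Let $\mathcal{E}$ be the set of representations in which each of $\gamma_{12}, \gamma_{23}, \gamma_{31}$ is conjugate to a rotation by an angle in $(0, \pi)$.

\begin{lemma}
The set $\mathcal{R} \cap \mathcal{E}$ is open in $\mathcal{E}$. Any irreducible representation in the closure of $\mathcal{R}$ belongs to $\mathcal{R}$. For each $\gamma \in \Gamma$, the function $\tr \, \rho(\gamma)$ is bounded on $\mathcal{R}$. \label{lem_open}
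\end{lemma}

\begin{proof} Suppose that $\rho_A \in \mathcal{E}$. By (\ref{eq_trace}), the off-diagonal entries of $A$ are strictly negative. If $\rho \in \mathcal{E}$ is close to $\rho_A$, then after a small conjugation $\rho(\gamma_{ij})$ fixes $e_k$ for all $\{ i,j,k \} = \{ 1,2,3 \}$. Define $R_i'$ by
$$ R_i' e_j = e_j, \qquad R_i' e_k = e_k, \qquad R_i' e_i = \rho(\gamma_{ij}) e_i = \rho(\gamma_{ik}) e_i. $$
Evaluating on the basis vectors, we see that $\rho(\gamma_{ij}) R_j' = R_i'$. The three maps $R_i'$ thus have a common determinant $-\lambda'$, and they are given by (\ref{eq_R}) for a matrix $A'$ close to $A$ with diagonal entries $1 + \lambda'$. The inequality $A'_{ij} A'_{ji} \geq (1 - \lambda')^2$ follows from (\ref{eq_trace}), and the other requirements are open conditions. Hence $A'$ is admissible.

\medskip Conjugating $A$ by a positive diagonal matrix conjugates $\rho_A$. Since $A^{-1}$ has positive entries, we may thereby make the row sums of $A$ positive. By Lemma \ref{lem_pos}, such matrices form a bounded set on which $\lambda > 1/3$, and the last assertion follows.

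\medskip An irreducible limit $\rho$ of elements of $\mathcal{R}$ thus has the same character as $\rho_A$, where $A$ satisfies the first two conditions of admissibility and has non-negative row sums. Hence $\rho$ is conjugate to $\rho_A$. The matrix $A$ is invertible, since the span of its columns is invariant. It is irreducible in the sense of Perron and Frobenius, since otherwise a coordinate subspace would be invariant. Write $A = (1 + \lambda) ({\rm Id} - B)$. The non-negative matrix $B$ has spectral radius at most one. This radius is an eigenvalue, so it is less than one. The Neumann series now shows that all entries of $A^{-1}$ are positive.
\end{proof}

We will need Onofri's inequality \cite{Ono} in the following form. For a smooth metric $g$ on $S^2$ with curvature at least one and with area $a$, and for $b \in H^1(S^2)$,
\begin{equation}
\frac{a}{2} \log \left( \frac{1}{a} \int e^{2b} \, d A_g \right) \leq \int b \, d A_g + \frac12 \int |\nabla b|^2. \label{eq_onofri}
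\end{equation}
The general case reduces to that of the round sphere by symmetrization, using the L\'evy--Gromov isoperimetric inequality \cite[Appendix C]{Gromov}.

\begin{proposition}
The monodromy of a non-flat Y-vertex is the initial point of a continuous path $(\rho_{\tau})_{0 \leq \tau \leq 1}$ such that $\rho_{\tau}$ is irreducible for $\tau < 1$, belongs to $\mathcal{E}$ for $\tau > 0$, and belongs to $\mathcal{R}$ for $\tau = 1$. \label{prop_path}
\end{proposition}

\begin{proof} We work on the unit sphere, with its round metric $g_0$. The function $G_k(z) = \log (|z - z_k| / 2)$, where the distance is chordal, satisfies $G_k \leq 0$ and $\Delta G_k = 2 \pi \delta_{z_k} - 1/2$. Let $\theta_k = 2 \pi (1 + \beta_k)$ be the cone angles of the given Y-vertex, and set
$$ W = e^{2 \sum_k \beta_k G_k}, \qquad V = e^{-4 \sum_k (1 + \beta_k) G_k}, \qquad \kappa = \theta_1 + \theta_2 + \theta_3 - 2 \pi. $$
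Write $g = W e^{2w} g_0$. By Corollary \ref{cor_angles}, $2 |U|_{g_0}^2 = s \, e^{-4 \sum_k G_k}$ for a constant $s > 0$. By Lemma \ref{lem_local}(i), the following holds on the entire sphere in the sense of distributions:
\begin{equation}
-\Delta w + \frac{\kappa}{4 \pi} = m_1 + m_2, \qquad m_1 = W e^{2w}, \qquad m_2 = s V e^{-4w}. \label{eq_w}
\end{equation}
Let $a = \int m_1$ be the area of $g$. Then $\int m_2 = \kappa - a$, and $0 < a < \kappa \leq \min_k \theta_k$.

\medskip We claim that $w \in H^1(S^2)$. Up to a constant, $w$ is the potential of $m_1 + m_2$, and it is bounded from below. It is thus enough to show that $\int |w| (m_1 + m_2) < \infty$. The exponential of the potential of an integrable function belongs to every $L^p$ with $p < \infty$, by Brezis and Merle \cite{BM}. Since $W \in L^p$ for some $p > 1$, the same is true of $m_1$, and $\int |w| m_1 < \infty$. Let $r$ be the distance to a puncture. By (\ref{eq_tz}), the metric $m_2 g_0$ has curvature at most $-2$, so the Ahlfors--Schwarz lemma gives $m_2 \leq C_0 (r \log r)^{-2}$. Also $m_2 \leq C_0 r^{-2} e^{-4w}$, since $\theta_k \leq \pi$. We use the first bound where $w \leq \log |\log r|$ and the second one elsewhere, and the claim follows.

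\medskip Consider the following functional on $H^1(S^2)$, which takes values in $(-\infty, +\infty]$ and is invariant under the addition of constants:
$$ \mathcal{I}(b) = \frac12 \int |\nabla b|^2 + \frac{\kappa}{4 \pi} \int b - \frac{a}{2} \log \int W e^{2b} + \frac{\kappa - a}{4} \log \int V e^{-4b}. $$
The measure $m_1 + m_2$ has finite energy, so (\ref{eq_w}) may be tested against any $b \in H^1$. We get
\begin{align*}
\mathcal{I}(w + b) - \mathcal{I}(w) & = \left[ \frac12 \int |\nabla b|^2 + \int b \, m_1 - \frac{a}{2} \log \frac{\int e^{2b} m_1}{a} \right] \\ & \quad + \left[ \int b \, m_2 + \frac{\kappa - a}{4} \log \frac{\int e^{-4b} m_2}{\kappa - a} \right].
\end{align*}
The second bracket is positive for non-constant $b$, by Jensen's inequality. The first one is non-negative by (\ref{eq_onofri}). To apply (\ref{eq_onofri}) to the singular metric $g = e^{2 \vphi} g_0$, note that $1 - \Delta \vphi \geq e^{2 \vphi}$ in the sense of distributions. This inequality survives when $\vphi$ is smoothed by averaging over small rotations, and the area densities converge in some $L^p$ with $p > 1$. We have shown that a solution of (\ref{eq_w}) in $H^1$ with area $a < \kappa$ is the only minimizer of $\mathcal{I}$, up to a constant.

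\medskip We now vary the parameters. Fix a small $\delta > 0$, replace $\theta_k$ by $(1 - \delta \tau) \theta_k$, and define $W_{\tau}, V_{\tau}$ and $\kappa_{\tau} > 0$ accordingly. Set $a_{\tau} = \kappa_{\tau} [ \tau + (1 - \tau) a / \kappa ]$, and let $\mathcal{I}_{\tau}$ be the resulting functional. Denote by $\theta$ the smallest of the three angles at time $\tau$, so that $a_{\tau} \leq \theta$. H\"older's inequality with the exponent $3 \pi / \theta$ on $e^{2b}$, followed by (\ref{eq_onofri}) for $g_0$, gives
$$ \frac{a_{\tau}}{2} \log \int W_{\tau} e^{2b} \leq C_1 + \frac{3}{8} \int |\nabla b|^2 \qquad \qquad \text{when} \ \int b = 0. $$
Since $V_{\tau} \geq 1$, the functionals $\mathcal{I}_{\tau}$ are uniformly coercive on functions of mean zero. Weak convergence in $H^1$ implies convergence of exponentials in every $L^p$. Hence the third term of $\mathcal{I}_{\tau}(b)$ is jointly continuous in $\tau$ and $b$ under weak convergence. So is the fourth term for $\tau > 0$, because $V_{\tau} \in L^p$ for some $p > 1$. At $\tau = 0$ the fourth term is lower semi-continuous by Fatou's lemma, and $\mathcal{I}_{\tau}(w) \rightarrow \mathcal{I}_0(w)$ since $V_{\tau} \leq V$.

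\medskip It follows that $\mathcal{I}_{\tau}$ has a minimizer $w_{\tau}$, which we normalize by $\int W_{\tau} e^{2 w_{\tau}} = a_{\tau}$. It solves (\ref{eq_w}) with the new parameters and with
$$ s_{\tau} = (\kappa_{\tau} - a_{\tau}) \Big/ \int V_{\tau} e^{-4 w_{\tau}}. $$
For $\tau < 1$ the minimizer is unique by the above, and $w_0 = w$. For $\tau = 1$ we have $s_1 = 0$, and we obtain a metric of curvature one with three cone angles smaller than $\pi$. Such a metric is unique \cite{LT}; it is the double of the spherical triangle whose angles are half of the cone angles. By the previous paragraph, weak limits of minimizers are minimizers, and the minimal values converge. Each lower semi-continuous term then converges separately. Thus $w_{\tau}$ is weakly continuous in $\tau$, and $s_{\tau}$ is continuous. By elliptic estimates, $w_{\tau}$ is continuous in $C^{\infty}_{loc}(\Sigma)$.

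\medskip The pairs $(W_{\tau} e^{2 w_{\tau}} g_0, \sqrt{s_{\tau} / s} \, U)$ solve the Tzitz\'eica equation. Integrating (\ref{eq_frame}) from a fixed base point, we obtain a continuous path of monodromies $\rho_{\tau}$. The cone angles are $(1 - \delta \tau) \theta_k$, since $w_{\tau} \in H^1$. The assertions for $\tau < 1$ follow from Lemma \ref{lem_local} and Proposition \ref{prop_unique}. Finally, $\rho_1(\gamma_{ij}) = R_i R_j$, where the $R_i$ are the orthogonal reflections in the sides of an acute spherical triangle. In a suitable basis of multiples of its vertices they take the form (\ref{eq_R}), with $\lambda = 1$ and with $A$ equal to twice the Gram matrix of the inner unit normals. This matrix is positive-definite with negative off-diagonal entries, so it is admissible.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem \ref{thm_main}]
Let $\rho$ be the monodromy of a non-flat Y-vertex, and take the path from Proposition \ref{prop_path}. By Lemma \ref{lem_open}, the set of all $\tau$ with $\rho_{\tau} \in \mathcal{R}$ is closed in $[0,1]$, and its intersection with $(0,1]$ is open. It contains $1$, and therefore it contains $0$. Hence $\rho$ is conjugate to some $\rho_A$. Proposition \ref{prop_unique} shows that $\rho$ is not orthogonal and that it determines the Y-vertex. The angles lie in $(0, \pi]$ by Corollary \ref{cor_angles}, and (\ref{eq_angle}) follows from (\ref{eq_trace}) and Lemma \ref{lem_local}(iii).
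\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The seven matrices have $\lambda = 1$, determinant $8 - N > 0$ and a positive adjugate, so they are admissible. The maps $R_i$ are integral involutions. Since $A_{21} = 0 \neq A_{12}$, the matrix $R_1 R_2$ has a Jordan block of size two, and $\rho_A$ is not orthogonal. The examples are inequivalent because $\tr(R_1 R_2 R_3 R_2) = N - 1$. As for finiteness, an irreducible representation of $\Gamma$ in dimension three is determined up to conjugacy by the traces of a fixed finite set of elements \cite{Pro}. By Lemma \ref{lem_open}, these traces take only finitely many integer values on $\mathcal{R}$. This proves (i).

\medskip A representation containing a non-trivial unipotent matrix is not orthogonal, so a Y-vertex with that monodromy is non-flat. But then $\tr \, \rho(\gamma_{ij}) = 1 + 2 \cos \theta_k < 3$, and $\rho(\gamma_{ij})$ is not unipotent. This proves (ii).
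\end{proof}

\begin{remark} {\rm
Definition \ref{def_Y} makes sense for a Riemann sphere with any finite number of punctures. Suppose that $U \not \equiv 0$ and that the monodromy around each puncture is unipotent. By Lemma \ref{lem_local}, each cone angle is a positive multiple of $2 \pi$, so $U$ has at most simple poles. Since its orders add up to $-6$, there are at least six punctures. Thus vertices of valence four or five with non-trivial unipotent monodromy around their edges have no conical model either.
} \label{rem_six} \end{remark}

\end{document}
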